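\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{{\mathrm{id}}}

\begin{document}

\title[Many-particle eigenfunction expansions]{Eigenfunction expansions for the many-particle Schr\"odinger equation with inverse-square pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N\geq3$ particles on a line with the Calogero interaction $2(\kappa^2-1/4)(x_j-x_l)^{-2}$, where $0\leq\kappa<1$ and $\kappa\neq1/2$. The wave functions may have finitely many components and obey arbitrary self-adjoint two-body boundary conditions. We find all boundary conditions compatible with conservation of the Calogero integrals. They are the scale-invariant conditions that define a unitary representation of the Hecke algebra and, for $\kappa>1/2$, satisfy one further explicit restriction. Each of them determines a unique integrable Hamiltonian. We diagonalize it by a unitary matrix-valued analogue of the Hankel transformation and show that its scattering operator represents a half-twist of $N$ strands. Nonabelian integrable boundary conditions exist for every $N$ if and only if $|\kappa-1/2|=1/\ell$ with $\ell=4,5,\ldots$
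\end{abstract}

\maketitle

\section{Introduction}

The Calogero model~\cite{Calogero} describes $N$ particles on a line with the formal Hamiltonian
\begin{equation}\label{H}
H=-\sum_{j=1}^N\partial_j^2+\sum_{j<l}\frac{2(\kappa^2-1/4)}{(x_j-x_l)^2}.
\end{equation}
For $N=2$, separating the center of mass leaves the expression
\begin{equation}\label{h}
h=-\partial_r^2+\frac{\kappa^2-1/4}{r^2},\quad r>0.
\end{equation}
If $0\leq\kappa<1$, it has a one-parameter family of self-adjoint realizations $h_{\kappa,\vartheta}$, which differ in the boundary condition at $r=0$. All of them have explicit eigenfunction expansions~\cite{Titchmarsh,GTV}, and Smirnov~\cite{Smirnov} arranged these expansions in a family that is continuous in $\kappa$ and $\vartheta$. Our subject is the corresponding problem for $N\geq3$.

Explicit expansions can be expected for $N\geq 3$ because (\ref{H}) is formally integrable. Let $\sigma_m(x)=x_1^m+\dots+x_N^m$. The formally symmetric differential expressions
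\begin{equation}\label{Im}
I_m=\frac{1}{m!}\Bigl(\frac i2\ad H\Bigr)^m\sigma_m,\quad m=1,\ldots,N,
\end{equation}
commute with each other, $I_m$ has the principal part $\sigma_m(-i\partial)$, and $I_2=H$~\cite{OP,Heckman}. But this algebraic fact ignores boundary conditions and does not say whether the $I_m$ are conserved by the dynamics of a given self-adjoint realization. They are conserved for scalar wave functions that vanish like one fixed positive power of the distance at all pair collisions, and the expansion is then given by the Dunkl transformation~\cite{DunklHankel,deJeu}. Other realizations have been obtained by changing the boundary condition at the total collision~\cite{BGG} and, for $N=3$, by separation of variables~\cite{FTF}. As far as we know, the integrable realizations have not been classified for any $N\geq3$. Here, we classify them for all $N$ and all two-body boundary conditions and find their eigenfunction expansions.

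To state the results, we fix
\[
N\geq3,\quad 0\leq\kappa<1,\quad \kappa\neq1/2,\qquad k=1/2-\kappa,\quad g=k(k-1)=\kappa^2-1/4.
\]
(For $\kappa=1/2$, the potential vanishes, and one has the different problem of point interactions~\cite{Yang}, which we do not consider.) Let $\alpha_j$, $1\leq j<N$, be the unit vector in $\R^N$ such that $r_j(x)=\alpha_j\cdot x$ equals $(x_j-x_{j+1})/\sqrt2$, and let $s_j\in S_N$ be the transposition $(j,j+1)$. We set
\[
C=\{x\in\R^N:x_1>\dots>x_N\},\qquad d(x)=\min_j r_j(x).
\]
For $J\subset\{1,\ldots,N-1\}$, the face $F_J$ of $C$ is defined by the conditions $r_j=0$ for $j\in J$ and $r_j>0$ for $j\notin J$. Points near the wall $F_j=F_{\{j\}}$ are written as $x=y+r\alpha_j$ with $y\in F_j$. Our Hilbert space is $L_2(C,V)$, where $V\neq0$ is a finite-dimensional complex Hilbert space. The choice $V=\C$ describes spinless bosons or fermions. The choice $V=\C^{N!}$ describes distinguishable particles that may tunnel through each other, and other spaces account for internal degrees of freedom.

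A \emph{boundary condition} is a maximal subspace of the space of $V$-valued solutions of $hf=0$ on which the Wronskian $W(f,\tilde f)=\langle f,\tilde f'\rangle-\langle f',\tilde f\rangle$ vanishes. Boundary conditions label the self-adjoint realizations of $h$ in $L_2(\R_+,V)$ and are parametrized by unitary operators in $V$. Diagonalizing such an operator, we see that each boundary condition has a basis
\begin{equation}\label{diag}
f_a(r)e_a,\quad a=1,\ldots,\dim V,
\end{equation}
where the $e_a$ are orthonormal and the $f_a$ are real scalar solutions. The associated realization is thus a direct sum of operators $h_{\kappa,\vartheta_a}$. The scale-invariant boundary conditions are
\[
\Lambda(P)=\{r^{k}Pv+r^{1-k}(1-P)v:v\in V\},
\]
where $P$ is an orthogonal projection in $V$. For $\kappa=0$, all these coincide, and we take $P=0$.

Let $\Lambda=(\Lambda_1,\ldots,\Lambda_{N-1})$ be boundary conditions, one for each wall. Let $\mathcal D_\Lambda$ be the linear span of $C_0^\infty(C,V)$ and the functions
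\begin{equation}\label{core}
\psi(y+r\alpha_j)=\eta(y)\zeta(r)f(r),\quad \eta\in C_0^\infty(F_j),\quad f\in\Lambda_j,
\end{equation}
where $\zeta$ is smooth, equals $1$ near $0$, and is such that $\psi$ has compact support in $C\cup F_j$. Then $H$ is symmetric on $\mathcal D_\Lambda$.

\begin{definition}\label{d_int}
A self-adjoint extension $\hat H$ of $H|_{\mathcal D_\Lambda}$ is called an \emph{integrable realization} if, for every $m=1,\ldots,N$, the operator $I_m|_{C_0^\infty(C,V)}$ has a symmetric extension that commutes with $e^{it\hat H}$ for all $t\in\R$. We call $\Lambda$ \emph{integrable} if such an $\hat H$ exists.
\end{definition}

This definition leaves the behavior at collisions of three or more particles completely free. If $\Lambda_j=\Lambda(P_j)$ for all $j$, we introduce the unitary operators
\begin{equation}\label{T}
T_j=e^{i\pi k}P_j+e^{i\pi(1-k)}(1-P_j)
\end{equation}
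and let $n(\Lambda)$ be the largest $n\in\{1,\ldots,N\}$ such that $P_1,\ldots,P_{n-1}$ have a common nonzero fixed vector.

\begin{theorem}\label{t_class}
The system $\Lambda$ is integrable if and only if the following conditions hold:
\begin{itemize}
\item[$1.$] $\Lambda_j=\Lambda(P_j)$ for some orthogonal projections $P_1,\ldots,P_{N-1}$.
\item[$2.$] $T_jT_{j+1}T_j=T_{j+1}T_jT_{j+1}$ for $j<N-1$, and $T_jT_l=T_lT_j$ for $|j-l|>1$.
\item[$3.$] Either $(\kappa-1/2)\,n(\Lambda)<1$ or $\kappa=1/2+1/\ell$ for an integer $\ell\geq3$.
\end{itemize}
\end{theorem}

Condition~3 always holds in the attractive case $\kappa<1/2$. By~(\ref{T}), condition~2 says that $V$ is a unitary representation of the Hecke algebra of $S_N$ with the parameter $e^{2\pi ik}$. For $\kappa>0$, it is equivalent to the relations $P_jP_l=P_lP_j$, $|j-l|>1$, and
\begin{equation}\label{hecke}
P_jP_{j+1}P_j-\tau P_j=P_{j+1}P_jP_{j+1}-\tau P_{j+1},\qquad \tau=\frac1{4\sin^2\pi\kappa}.
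\end{equation}
For example, let $N=3$ and $1/6<\kappa<5/6$. The projections onto two distinct lines in $\C^2$ give an integrable system exactly when the cosine of the angle between the lines is $1/(2\sin\pi\kappa)$. In contrast, the natural tunneling condition $P_j=(1+s_j)/2$ in the regular representation of $S_N$ satisfies~(\ref{hecke}) only with $\tau=1/4$ and is not integrable.

We next describe the eigenfunctions. For $p\in C$, let $\mathcal S_p$ be the space of scalar distributions $u$ in $C$ such that $I_mu=\sigma_m(p)u$ for $m=1,\ldots,N$.

\begin{lemma}\label{l_jost}
The space $\mathcal S_p$ consists of analytic functions and has a unique basis $\Phi_w(p)$, $w\in S_N$, such that
\[
\Phi_w(p|x)=e^{i\,wp\cdot x}+O(1/d(x)),\quad d(x)\geq1.
\]
The functions $\Phi_w(p)$ depend continuously on $p$, and the estimate is locally uniform in~$p$.
\end{lemma}

This lemma is essentially known~\cite{Opdam,RdJ}. We prove it in the required form in Appendix~\ref{appA}. Under condition~2, the product $T_w=T_{j_1}\cdots T_{j_a}$ does not depend on the choice of a reduced decomposition $w=s_{j_1}\cdots s_{j_a}$, and we set
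\begin{equation}\label{uL}
u_\Lambda(p|x)=\sum_{w\in S_N}\Phi_w(p|x)\,T_w.
\end{equation}
Let $w_0$ be the order-reversing permutation, $w_+=\id$, and $w_-=w_0$. The wave operators of a realization $\hat H$ are defined on $L_2(C,V)$ by
\[
\Omega_\pm\varphi=\lim_{t\to\pm\infty}e^{it\hat H}(\varphi^\pm_t|_C),\qquad
\varphi_t^\pm(x)=(2\pi)^{-N/2}\int_Ce^{i\,w_\pm p\cdot x-it|p|^2}\varphi(p)\,dp.
\]

\begin{theorem}\label{t_eig}
Let $\Lambda$ satisfy conditions~$1$--$3$. There is a unique unitary operator $U_\Lambda$ in $L_2(C,V)$ such that
\[
(U_\Lambda\psi)(p)=(2\pi)^{-N/2}\int_Cu_\Lambda(p|x)^*\psi(x)\,dx
\]
for almost every $p$ whenever $\psi\in L_2(C,V)$ has compact support in $C$. The commuting self-adjoint operators $U_\Lambda^{-1}\sigma_mU_\Lambda$ extend $I_m|_{C_0^\infty(C,V)}$, and $U_\Lambda^{-1}\sigma_2U_\Lambda$ is the only integrable realization with the boundary conditions $\Lambda$. Its wave operators are $\Omega_+=U_\Lambda^{-1}$ and $\Omega_-=U_\Lambda^{-1}T_{w_0}^{-1}$. In particular, they are complete, and the scattering operator $\Omega_+^*\Omega_-$ is the constant matrix $T_{w_0}^{-1}$.
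\end{theorem}

Integrability therefore fixes all the conditions at multiple collisions. We single out two consequences of the classification.

\begin{corollary}\label{cor}
$1.$ If $\dim V=1$, then there are at most two integrable systems. The first has the behavior $r^{1/2+\kappa}$ at all walls. The second has the behavior $r^{1/2-\kappa}$ at all walls and is integrable exactly when $\kappa<1/2+1/N$ or $\kappa=1/2+1/\ell$ with $\ell\in\{3,\ldots,N\}$.

$2.$ For a given $\kappa$, integrable systems with noncommuting $P_j$ exist for every $N\geq3$ if and only if $|\kappa-1/2|=1/\ell$ for an integer $\ell\geq4$.
\end{corollary}

Thus, of the whole family $h_{\kappa,\vartheta}$ in~\cite{Smirnov}, only the members with $\vartheta=\pm\pi\kappa/2$ modulo $\pi$ can stay integrable when a third particle is added. The second statement is a quantization rule for the coupling constant: $4\sin^2\pi\kappa$ must be one of the Jones indices $4\cos^2(\pi/\ell)$.

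The Hecke algebra is well known to govern the monodromy of $\mathcal S_p$~\cite{Opdam}. Scalar eigenfunctions that mix the two powers of $r$ were studied for the trigonometric model in~\cite{DC}. The closest earlier results concern rational Cherednik algebras. Etingof and Stoica~\cite{ES}, together with Griffeth, classified their unitary lowest weight modules for $S_N$. The paper~\cite{ES} also contains the square-integrability result behind the second scalar system in Corollary~\ref{cor}. Shelley-Abrahamson~\cite{SA} represented the invariant Hermitian forms by matrix weights and deduced that a unitary module gives a unitary representation of the Hecke algebra. Our construction goes in the opposite direction and does not use these results. We start from the boundary conditions and exploit the fact that a function with unitary monodromy has a single-valued plurisubharmonic norm. This lets us control all multiple collisions by the maximum principle.

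In Sec.~\ref{s_joint}, we examine joint eigenfunctions near the boundary of $C$. In Sec.~\ref{s_wave}, we construct the wave operators and show that conditions~1--3 are necessary. Section~\ref{s_hom} contains the estimates at multiple collisions, and Sec.~\ref{s_eig} completes the proofs of Theorems~\ref{t_class} and~\ref{t_eig} and Corollary~\ref{cor}.

\section{Joint eigenfunctions}\label{s_joint}

We identify functions on $C$ with symmetric functions defined off the hyperplanes $x_j=x_l$ in $\R^N$. The Dunkl operators
\[
D_j=\partial_j-k\sum_{l\neq j}(x_j-x_l)^{-1}s_{jl},
\]
where $s_{jl}$ interchanges $x_j$ and $x_l$, commute and are permuted by $S_N$ in the same way as the coordinates. With $L=\sum_jD_j^2$, we have~\cite{Heckman,Dunkl}
\begin{equation}\label{sl2}
[L,x_j]=2D_j,\qquad [|x|^2,D_j]=-2x_j.
\end{equation}
On symmetric functions, $-L=H$, and hence $\sigma_m(-iD)=I_m$. It follows that $I_m$ is a linear combination of products of $m$ factors of the form $(x_j-x_l)^{-1}$ or $\partial_j$, with the derivatives on the right. The products involving only the indices $1,\ldots,n$ add up to the $n$-particle integral. In particular,
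\begin{equation}\label{I3}
I_3=\sum_j(-i\partial_j)^3-3ig\sum_{j<l}(x_j-x_l)^{-2}(\partial_j+\partial_l).
\end{equation}

Let $X$ be the complement of the hyperplanes $x_j=x_l$ in $\C^N$. A point lying on exactly one hyperplane of an arrangement is called \emph{simple}. We say that an analytic function $u$ on $C$ is \emph{continuable} if it can be continued along every path in $X$. For such $u$, we define $b_ju$ near $F_j$ by
\[
(b_ju)(y+r\alpha_j)=u(y+e^{i\pi}r\alpha_j),
\]
where $u$ is continued along the upper half-circle. These half-circles are the standard generators of the braid group $\pi_1(X/S_N)$. We deal with continuable functions that have the form
\begin{equation}\label{wall}
u=r^kA(r^2,y)+r^{1-k}B(r^2,y)
\end{equation}
near $F_j$, with $A$ and $B$ analytic up to $r=0$. By the uniqueness theorem applied to Laurent coefficients in $r$, this form persists under continuation along the connected set of simple points of the complex hyperplane $r_j=0$.

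Let $\delta_n=\prod_{j<l\leq n}(x_j-x_l)$ and $F^{(n)}=F_{\{1,\ldots,n-1\}}$. If (\ref{wall}) holds with $B=0$ at $F_1,\ldots,F_{n-1}$, then
\begin{equation}\label{G}
u=\delta_n^kG,
\end{equation}
where $G$ is holomorphic and $S_n$-invariant in a complex neighborhood of $F^{(n)}$. Indeed, $G$ is fixed by $b_1,\ldots,b_{n-1}$, so it is single-valued and invariant near $F^{(n)}$. It is bounded near simple points, and the Riemann extension theorems apply.

By Appendix~\ref{appA}, every $u\in\mathcal S_p$ is the sum of the components of a solution of the first-order system~(\ref{KZ}), which has simple poles on the hyperplanes. Hence, $u$ is continuable, and near $F_j$ it is a finite sum of terms $r^\mu(\log r)^a$ with analytic coefficients. The operator $H-h$ contains no derivatives in $r$, and its coefficients are analytic in $r^2$ and $y$. The Frobenius recursion for the equation $Hu=|p|^2u$ therefore gives~(\ref{wall}) for $\kappa>0$ and
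\begin{equation}\label{wall0}
u=r^{1/2}\bigl(A(r^2,y)\log r+B(r^2,y)\bigr)
\end{equation}
for $\kappa=0$. It also shows that $u$ is determined by $A_0=A(0,\cdot)$ and $B_0=B(0,\cdot)$, that $A_0=0$ implies $A=0$, and, for $\kappa>0$, that $B_0=0$ implies $B=0$. For $u=\Phi_w(p)$, the functions $A$ and $B$ are continuous in $p$ because they can be recovered from $u$ and $b_ju$ by the Cauchy formula.

Replacing $A$ and $B$ with $A_0(y)$ and $B_0(y)$ in~(\ref{wall}) or~(\ref{wall0}) yields a solution $\gamma_ju(y)$ of the equation $hf=0$. If $u$ is $V$-valued and $\psi$ is given by~(\ref{core}), then integration by parts gives
\begin{equation}\label{green}
\int_C\bigl(\langle u,H\psi\rangle-\langle Hu,\psi\rangle\bigr)\,dx=\int_{F_j}\eta(y)\,W(\gamma_ju(y),f)\,dy.
\end{equation}
We say that $u$ \emph{satisfies} $\Lambda$ if $\gamma_ju(y)\in\Lambda_j$ for all $j$ and $y\in F_j$. By the maximality of $\Lambda_j$, this is equivalent to the vanishing of~(\ref{green}) for all such $\psi$.

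The next lemma explains why a length scale in the boundary condition destroys integrability.

\begin{lemma}\label{l_mixed}
Let $u\in\mathcal S_p$ and $B_0=\beta A_0$ on $F_j$, where $\beta$ is a constant that is assumed to be nonzero if $\kappa\neq0$. Then $u=0$.
\end{lemma}
\begin{proof}
Let $\bar x=(x_j+x_{j+1})/2$ and $\mathcal P=-i(\partial_j+\partial_{j+1})$. The terms of~(\ref{I3}) involving only the particles $j$ and $j+1$ add up to $\mathcal P^3/4+3\mathcal Ph/2$. In the other terms, $\partial_r$ has the coefficient
\[
-\frac{3ig}{\sqrt2}\sum_{l\neq j,j+1}\Bigl[\bigl(\bar x-x_l+r/\sqrt2\bigr)^{-2}-\bigl(\bar x-x_l-r/\sqrt2\bigr)^{-2}\Bigr].
\]
Hence, $u$ is annihilated by the operator
\[
I_3-\sigma_3(p)-\tfrac32\mathcal P(H-|p|^2)=Q+\omega\,r\partial_r,
\]
where $Q$ differentiates only in $y$, all coefficients are analytic in $r^2$ and $y$, and
\[
\omega_0=\omega|_{r=0}=6ig\sum_{l\neq j,j+1}(\bar x-x_l)^{-3}.
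\]
We have $\omega_0\not\equiv0$ because $g\neq0$ and $N\geq3$. Let $Q_0=Q|_{r=0}$. For $\kappa\neq0$, the coefficients of $r^k$ and $r^{1-k}$ give
\[
(Q_0+k\omega_0)A_0=0,\qquad (Q_0+(1-k)\omega_0)B_0=0,
\]
whence $2\kappa\beta\omega_0A_0=0$. For $\kappa=0$, we similarly obtain $(Q_0+\omega_0/2)A_0=0$ and $(Q_0+\omega_0/2)B_0+\omega_0A_0=0$, whence $\omega_0A_0=0$. In both cases, $A_0=B_0=0$.
\end{proof}

\begin{lemma}\label{l_refl}
Let $u=\sum_wc_w\Phi_w(p)$ and $\nu\in\{k,1-k\}$. If $r^{-\nu}u$ is analytic in $r^2$ and $y$ near $F_j$, then $c_{s_jw}=e^{i\pi\nu}c_w$ whenever $s_jw$ is longer than $w$.
\end{lemma}

This is a reduction to the two-particle problem and is carried out in Appendix~\ref{appA}.

\begin{lemma}\label{l_nonv}
Let $3\leq n\leq N$ and $1/n<-k<1/(n-1)$. If $u\in\mathcal S_p$ has form~$(\ref{G})$ and $G$ vanishes on $F^{(n)}$, then $u=0$.
\end{lemma}
\begin{proof}
Suppose $u\neq0$. We write $x=y+z$, where $y\in F^{(n)}$ and $z$ is orthogonal to this face. Let $G_\mu(y,z)$ be the lowest nonzero homogeneous term in the Taylor expansion of $G$ in $z$. Its degree $\mu$ is positive. We substitute $\varepsilon z$ for $z$ in the equation $I_mu=\sigma_m(p)u$ and take the leading order as $\varepsilon\to0$. This shows that the $n$-particle integrals annihilate $\delta_n^kG_\mu(y,\cdot)$, viewed as a translation-invariant function of $n$ variables. In other words, the symmetric polynomial $G_\mu(y,\cdot)$ is annihilated by $\sigma_1(\tilde D),\ldots,\sigma_n(\tilde D)$, where
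\[
\tilde D_j=\partial_j+k\sum_{l\leq n,\,l\neq j}(x_j-x_l)^{-1}(1-s_{jl}).
\]
It is therefore orthogonal to all symmetric polynomials under the pairing $(f_1,f_2)=(f_1(\tilde D)f_2)(0)$. Because the pairing is $S_n$-invariant, it is orthogonal to all polynomials. By~\cite{DJO}, the pairing is degenerate only if $-k$ is a positive noninteger fraction with denominator at most $n$. No such fraction lies strictly between $1/n$ and $1/(n-1)$. Hence, $G_\mu=0$, a contradiction.
\end{proof}

\section{Wave operators and necessary conditions}\label{s_wave}

\begin{proposition}\label{p_wave}
Let $\hat H$ be an integrable realization with boundary conditions $\Lambda$. Let $\hat I_2=\hat H$, and for $m\neq2$, let $\hat I_m$ be the closure of an extension as in Definition~$\ref{d_int}$. Then $\Omega_\pm$ exist, are isometric, and satisfy $\Omega_\pm\sigma_m\subset\hat I_m\Omega_\pm$. There are locally square-integrable functions $c^\pm_w\colon C\to\End V$ with $c_{w_\pm}^\pm=1$ such that
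\begin{equation}\label{kernel}
(\Omega_\pm^*\psi)(p)=(2\pi)^{-N/2}\int_CK_\pm(p|x)^*\psi(x)\,dx,\qquad K_\pm(p)=\sum_w\Phi_w(p)c_w^\pm(p),
\end{equation}
for all $\psi\in L_2(C,V)$ with compact support in $C$. For almost every $p$, the functions $K_\pm(p)v$, $v\in V$, satisfy $\Lambda$.
\end{proposition}
\begin{proof}
The two signs are treated in the same way, so we consider the upper one and omit it. Let $\chi=\prod_j\chi_0(r_j)$, where $\chi_0$ is smooth, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. We fix $\xi\in C$. For $\varphi\in C_0^\infty(C,V)$ and $s\geq0$, we set $\varphi^s(p)=e^{-isp\cdot\xi}\varphi(p)$, so that $\varphi^s_t(x)=\varphi_t(x-s\xi)$. The Schwartz function $\chi\varphi_t^s$ belongs to the domain of the closure of $I_m|_{C_0^\infty(C,V)}$.

For small $\varepsilon>0$, the method of nonstationary phase shows that $\varphi_t^s$ and its derivatives decrease faster than any power of $s+t+|x|$ in the region $d(x)\leq\varepsilon(s+t)$, $t\geq0$. Outside this region, the coefficients of $I_m-\sigma_m(-i\partial)$ are $O((s+t)^{-1})$, and the potential is $O((s+t)^{-2})$. Hence,
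\[
\|I_m\chi\varphi_t^s-\chi(\sigma_m\varphi)^s_t\|=O((1+s+t)^{-1}),
\]
and the exponent $-1$ can be replaced with $-2$ for $m=2$. By Cook's argument, the limit $\Omega\varphi=\lim e^{it\hat H}\chi\varphi_t$ exists, is isometric in $\varphi$, and agrees with the definition in the introduction. Moreover,
\begin{equation}\label{cook}
\|\Omega\varphi^s-\chi\varphi_0^s\|=O(1/s).
\end{equation}
Because $\hat I_m$ is closed and commutes with $e^{it\hat H}$, we obtain $\hat I_m\Omega\varphi=\Omega\sigma_m\varphi$. This proves the intertwining relation. It follows that $\Omega^*I_m\psi=\sigma_m\Omega^*\psi$ for $\psi\in C_0^\infty(C,V)$ and, if $m=2$, for $\psi\in\mathcal D_\Lambda$.

For an open set $O$ with compact closure in $C$, the embedding of the Sobolev space $H_0^N(O)$ in $L_2(O)$ is a Hilbert--Schmidt operator. Hence, the first formula in~(\ref{kernel}) holds for $\psi\in C_0^\infty(C,V)$ with some $\End V$-valued distributions $K(p)$. Using a countable dense set of test functions, we find that the entries of $K(p)$ lie in $\mathcal S_p$ for almost every $p$. This defines the $c_w(p)$. Near a given $p$, they can be recovered, with continuous coefficients, from finitely many functions $\Omega^*\psi$. They are therefore locally square-integrable.

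By~(\ref{wall}) and~(\ref{wall0}), the functions $\Phi_w(p)$ are square-integrable near each point of $F_j$. Formula~(\ref{kernel}) thus extends by approximation to all $\psi\in L_2(C,V)$ with compact support in $C\cup F_j$. Applying it to $\psi$ and $H\psi$ for a countable dense set of $\eta$ in~(\ref{core}) and using~(\ref{green}), we conclude that $K(p)v$ satisfies $\Lambda$ for almost every $p$.

Because $\Phi_w(p)$ is bounded on the support of $\chi$, formula~(\ref{kernel}) also holds for $\psi=\chi\varphi_0^s$. We have $wp\notin C$ for $w\neq\id$, and Lemma~\ref{l_jost} gives
\[
e^{isp\cdot\xi}(\Omega^*\chi\varphi_0^s)(p)\to c_\id(p)^*\varphi(p),\quad s\to\infty.
\]
By~(\ref{cook}), the left-hand side tends to $\varphi$ in $L_2(C,V)$. Hence, $c_\id=1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~$\ref{t_class}$]
Let $K=K_+$ be as in Proposition~\ref{p_wave}. Because $c_\id=1$, the scalar function $\langle e,K(p)e\rangle\in\mathcal S_p$ is nonzero for every $e\neq0$.

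We choose basis~(\ref{diag}) in $\Lambda_j$. The boundary values $\gamma_j\langle e_a,K(p)e_a\rangle(y)$ are multiples of $f_a$. By Lemma~\ref{l_mixed}, $f_a$ is proportional to $r^k$ or $r^{1-k}$. This proves condition~1.

Applying Lemma~\ref{l_refl} to the functions $\langle e_a,K_\pm(p)v\rangle$, we obtain $c^\pm_{s_jw}=T_jc^\pm_w$ whenever $s_jw$ is longer than $w$. Hence, $c^+_w=T_{j_1}\cdots T_{j_a}$ for every reduced decomposition of $w$. This proves condition~2 and shows that
\begin{equation}\label{Kpm}
K_+(p)=u_\Lambda(p),\qquad K_-(p)=u_\Lambda(p)T_{w_0}^{-1}
\end{equation}
for almost every $p$.

Suppose condition~3 fails. Then $1/n<-k<1/(n-1)$ for some $n$ with $3\leq n\leq n(\Lambda)$. Let $e\neq0$ be fixed by $P_1,\ldots,P_{n-1}$. By~(\ref{G}), we have $\langle e,K(p|x)e\rangle=\delta_n^k\,G(p|x)$ near $F^{(n)}$. For $x$ near a point of $F^{(n)}$, the value $G(p|x)$ is the mean of $G(p)$ over a small circle $x+\lambda\xi$, $|\lambda|=\varepsilon$, with a fixed $\xi\in C$. These circles stay in a compact subset of $X$, so $G(p|x)$ is bounded locally uniformly in $p$. For a scalar $\varphi\in C_0^\infty(C)$, we therefore have
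\[
\langle e,\Omega_+(\varphi e)(x)\rangle=(2\pi)^{-N/2}\delta_n(x)^k\int_CG(p|x)\varphi(p)\,dp,
\]
and the integral is continuous in $x$ up to $F^{(n)}$. The left-hand side is square-integrable. But $\delta_n^{2k}$ is not integrable near any point of $F^{(n)}$, because it is homogeneous of degree $kn(n-1)<-(n-1)$ in the $n-1$ transverse variables. Hence, the integral vanishes on $F^{(n)}$ for every $\varphi$, and $G(p)$ vanishes there for almost every $p$. Lemma~\ref{l_nonv} now gives $\langle e,K(p)e\rangle=0$, a contradiction.
\end{proof}

\begin{remark}
Lemmas~\ref{l_jost} and~\ref{l_mixed} and Proposition~\ref{p_wave} hold with the same proofs for imaginary $\kappa\neq0$. In that case, no nonzero real solution of $hf=0$ is proportional to $r^k$ or $r^{1-k}$. Hence, no system of boundary conditions is integrable for $g<-1/4$.
\end{remark}

\section{Homogeneous functions with unitary monodromy}\label{s_hom}

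In this section, we assume conditions~1--3. The scalar theory is built on the products of $\delta^k$, where $\delta=\delta_N$, with symmetric polynomials. We construct a substitute for this space.

We call a continuable function $u\colon C\to V$ \emph{admissible} if it has form~(\ref{wall}) near each $F_j$ with $P_jA=A$ and $P_jB=0$. Then $b_ju=T_ju$. Consequently, the continuation of $u$ along a path ending in a chamber $wC$ equals $Tu(w^{-1}x)$, where $T$ is the unitary operator representing the corresponding braid. In particular, $|u|$ is a single-valued symmetric function on $X$.

\begin{lemma}\label{l_max}
Let $\phi\geq0$ be a continuous plurisubharmonic function on the complement of finitely many linear hyperplanes in a complex vector space. If $\phi$ is bounded near every simple point, then it is bounded near every point.
\end{lemma}
\begin{proof}
Let $z$ lie on none of the hyperplanes. Given $x^0$, we choose $\varepsilon$ such that the circles $x+\lambda z$, $|\lambda|=\varepsilon$, stay in a compact subset of the complement for all $x$ near $x^0$. For a dense set of $x$, the line $x+\C z$ meets the hyperplanes only at simple points, which are removable singularities of the subharmonic function $\phi(x+\lambda z)$. For such $x$, the value $\phi(x)$ does not exceed the maximum over the circle. The bound extends to the other $x$ by continuity.
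\end{proof}

\begin{lemma}\label{l_lip}
Let $u$ be admissible and $f=\delta^{-k}u$. Then $|f|$ is bounded near every point of $\C^N$. If $k<0$, then $|f|$ extends to a locally Lipschitz function on $\C^N$ with a plurisubharmonic logarithm, $f$ extends continuously to $\overline C$, and $P_jf=f$ on~$\overline{F_j}$.
\end{lemma}
\begin{proof}
Both $|f|$ and $|\nabla f|$ are single-valued, symmetric, and plurisubharmonic on $X$. Near a simple point of the hyperplane $r_j=0$, a branch of $f$ has the form $\tilde A+r^{1-2k}\tilde B$, where $\tilde A$ and $\tilde B$ are holomorphic and $P_j\tilde A=\tilde A$. Lemma~\ref{l_max} therefore applies to $|f|$ and, if $k<0$, to $|\nabla f|$. The bound on $|\nabla f|$ gives the Lipschitz extensions of $|f|$ to $\C^N$ and of $f$ to $\overline C$. The function $\log|f|$ is plurisubharmonic on $X$ and locally bounded above, and it remains plurisubharmonic across the hyperplanes.
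\end{proof}

A nonempty set $J$ divides $\{1,\ldots,N\}$ into blocks of indices whose coordinates coincide on $F_J$. Let $S_J$ be the group generated by the $s_j$ with $j\in J$, and let $C_J$ be the cone in the span of the $\alpha_j$, $j\in J$, on which $r_j>0$ for all $j\in J$. Let $u$ be admissible, $y\in F_J$, and $z\in C_J$. When $\lambda$ goes around a small circle centered at $0$, the function $u(y+\lambda z)$ is multiplied by a unitary operator $Z_J$. This loop is central in the braid group of $S_J$, so $Z_J$ commutes with $T_j$ and $P_j$ for $j\in J$. Let $\Pi_\mu$ be the projection onto the kernel of $Z_J-e^{2\pi i\mu}$. For small $\lambda\neq0$, we have the Laurent expansion
\begin{equation}\label{laurent}
u(y+\lambda z)=\sum_\mu\lambda^\mu u_\mu(y,z),\qquad
u_\mu(y,z)=\frac1{2\pi i}\oint\lambda^{-\mu-1}\Pi_\mu u(y+\lambda z)\,d\lambda,
\end{equation}
where $\mu$ runs over finitely many cosets of $\Z$ in $\R$. The integral shows that $u_\mu(y,\cdot)$ is homogeneous of degree $\mu$ and is admissible for $S_J$, i.e., with only the hyperplanes containing $F_J$ retained in the definition. Lemma~\ref{l_lip} applies to it with the same proof if $\delta$ is replaced with the product $\delta_J$ of the differences within the blocks. In the same way, the expansion of $u(\lambda x)$ represents $u$ as a convergent sum of homogeneous admissible functions.

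Let $\mathcal M$ be the linear span of all homogeneous admissible functions. Their degrees are real and, by Lemma~\ref{l_lip}, bounded from below. We define a subspace $\mathcal M^\circ$ and a number $\theta$ as follows. If $k>0$, then $\mathcal M^\circ=\mathcal M$ and $\theta=0$. If $k<0$, we set
\[
n=\begin{cases}n(\Lambda),&|k|\,n(\Lambda)<1,\\ 1/|k|-1,&\text{otherwise},\end{cases}\qquad \theta=\frac{|k|n}2,
\]
and let $\mathcal M^\circ$ consist of those $u\in\mathcal M$ for which $\delta^{-k}u$ vanishes on $F^{(n+1)}$ (there is no condition if $n=N$). By condition~3, $n$ is an integer, and in all cases $0\leq\theta<1/2$.

Let $k<0$ and $u\in\mathcal M^\circ$. An open subset of a real subspace is not pluripolar in the complexification of that subspace. Lemma~\ref{l_lip} and symmetry therefore imply that
\begin{equation}\label{vanish}
|\delta^{-k}u|=0\ \text{ at all points of $\C^N$ where $n+1$ coordinates coincide.}
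\end{equation}

\begin{lemma}\label{l_mod}
The space $\mathcal M^\circ$ is spanned by homogeneous functions and is invariant under $H$ and under multiplication by symmetric polynomials. The values of its elements at any point of $C$ span $V$.
\end{lemma}
\begin{proof}
We begin with the last statement. By Deligne's existence theorem~\cite[Chap.~II]{Deligne}, every local system on a smooth complex algebraic variety arises from an algebraic vector bundle with a regular flat connection, and the algebraic sections have moderate growth in a flat frame. We apply this to the local system on $X/S_N$ defined by the $T_j$. This variety is affine, so the global sections generate every fiber. We thus obtain continuable functions $u$ of moderate growth such that $b_ju=T_ju$, and their values at a given point span $V$. Near $F_j$, the functions $r^{-k}P_ju$ and $r^{k-1}(1-P_j)u$ are single-valued in $r^2$ and have at most a pole at $r=0$. Hence, $u$ becomes admissible after multiplication by a power of $\delta^2$. Passing to homogeneous components, we see that the values of elements of $\mathcal M$ span $V$. It remains to note that $\delta^2\mathcal M\subset\mathcal M^\circ$.

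The space $\mathcal M$ is invariant under symmetric polynomials and also under $H$, because $hr^k=hr^{1-k}=0$. Only the $H$-invariance of $\mathcal M^\circ$ for $k<0$ and $n<N$ requires further argument. Let $\Pi$ be the orthogonal projection onto the vectors fixed by $P_1,\ldots,P_n$. By Lemma~\ref{l_lip}, we have $\delta^{-k}u=\Pi\delta^{-k}u$ on $F^{(n+1)}$ for every $u\in\mathcal M$. If $n=n(\Lambda)$, then $\Pi=0$ and $\mathcal M^\circ=\mathcal M$.

Otherwise, $k=-1/\ell$ with $\ell=n+1$. Let $u\in\mathcal M^\circ$. By~(\ref{G}), $\Pi u=\delta_\ell^kG$ near $F^{(\ell)}$. The function $G$ is $S_\ell$-invariant and vanishes on $F^{(\ell)}$, so $G(y+z)=G_2(y)|z|^2+O(|z|^3)$, where $z$ is transverse to the face. The $\ell$-particle Hamiltonian annihilates $\delta_\ell^k$. Hence,
\[
\delta_\ell^{-k}\Pi Hu=-\Delta G-2k\sum_{j<l\leq\ell}\frac{(\partial_j-\partial_l)G}{x_j-x_l}+qG,
\]
where $q$ is analytic near $F^{(\ell)}$. At $z=0$, the right-hand side equals $-2(\ell-1)(1+k\ell)G_2(y)=0$. Thus, $Hu\in\mathcal M^\circ$.
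\end{proof}

The next lemma is the main estimate. The device of merging variables in successive groups is borrowed from the theory of symmetric polynomials with vanishing conditions~\cite{SF}.

\begin{lemma}\label{l_est}
Let $u\in\mathcal M^\circ$ and $J\neq\varnothing$. Then $u_\mu=0$ for $\mu<-\theta|J|$. If $y$ ranges over a compact subset of $F_J$, then there are $M,\varepsilon_0>0$ such that
\begin{equation}\label{est1}
|u_\mu(y,z)|\leq M\varepsilon_0^{-\mu}\prod_{j\in J}r_j(z)^{-\theta},\quad z\in C_J,\ |z|=1.
\end{equation}
Moreover, in the coordinates $y$ and $(r_j)_{j\in J}$, we have
\begin{equation}\label{est2}
|u|+|\nabla_yu|+\sum_{j\in J}r_j\Bigl|\frac{\partial u}{\partial r_j}\Bigr|\leq M\prod_{j\in J}r_j^{-\theta}
\end{equation}
at the points $y+z$ with $z\in C_J$ and $|z|\leq\varepsilon_0$. In particular, $u$ is square-integrable on every bounded subset of $C$.
\end{lemma}
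\begin{proof}
1. \emph{The exponents.} For $k>0$, the first statement holds because $|u|$ is locally bounded. Let $k<0$ and $u_\mu(y,\cdot)\neq0$. We regard $\phi=|\delta_J^{-k}u_\mu(y,\cdot)|$ as a function on $\C^N$ that is invariant under translation of each block. It is homogeneous, locally Lipschitz, and has a plurisubharmonic logarithm. By~(\ref{laurent}) and~(\ref{vanish}), it vanishes whenever $n+1$ coordinates in one block coincide.

We partition the indices into groups $E_1,E_2,\ldots$ and construct subspaces $\C^N=Y_0\supset Y_1\supset\cdots$ on which $\phi\not\equiv0$. At step $a$, we choose a block that still has unused indices. We let $E_a$ be a maximal set of unused indices in that block such that $\phi\not\equiv0$ on the subspace $Y_a\subset Y_{a-1}$ where the coordinates in $E_a$ have a common value $v_a$. Then $1\leq|E_a|\leq n$.

We write $a\prec b$ if $a<b$ and $E_a$ and $E_b$ lie in the same block. By maximality, $\phi|_{Y_a}$ vanishes on the hyperplane $x_l=v_a$ whenever $l\in E_b$ and $a\prec b$. Because $\phi$ is locally Lipschitz, Lemma~\ref{l_max} shows that the quotient of $\phi|_{Y_a}$ by the product of all these $|x_l-v_a|$ is locally bounded. We restrict this estimate to the last subspace $Y$. For each $a$, it follows that $\phi/\prod_{b\succ a}|v_b-v_a|^{|E_b|}$ is locally bounded on $Y$. By Lemma~\ref{l_max} again, so is
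\[
\phi\Big/\prod_{a\prec b}|v_b-v_a|^{|E_b|}.
\]
This function is homogeneous and not identically zero, so its degree is nonnegative. Using $|k||E_a|<1$, we obtain
\[
\mu+|k|\deg\delta_J\geq\sum_{a\prec b}|E_b|\geq|k|\sum_{a\prec b}|E_a||E_b|.
\]
The last sum counts the factors of $\delta_J$ that join different groups. Hence,
\[
\mu\geq-\frac{|k|}2\sum_a|E_a|(|E_a|-1)\geq-\theta\sum_a(|E_a|-1)\geq-\theta|J|.
\]
In particular, for either sign of $k$ and every nonempty $J'$,
\begin{equation}\label{generic}
u(y+\lambda z)=O(\lambda^{-\theta|J'|}),\quad\lambda\downarrow0,
\end{equation}
locally uniformly in $(y,z)\in F_{J'}\times C_{J'}$.

2. \emph{Uniformity up to the boundary of $C_J$.} Let $m=|J|$. It suffices to consider one sector $r_{j_1}\geq\dots\geq r_{j_m}$ of $C_J$. In this sector, we set $r_{j_a}=t_1\cdots t_a$, so that $t_2,\ldots,t_m\in[0,1]$. Each difference of coordinates within a block is a monomial in $t$ times a polynomial in $t_2,\ldots,t_m$ without zeros on $[0,1]^{m-1}$. The other differences do not vanish for small $t_1$.

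We fix $y^0\in F_J$ and $t^0\in\{0\}\times[0,1]^{m-1}$. In a small polydisc around $(y^0,t^0)$, the function $u$ can be singular only on those hyperplanes $t_a=0$ for which $t_a^0=0$. Its monodromies around them are commuting unitary operators. The components of $u$ in their joint eigenspaces are therefore products of real powers of these $t_a$ with Laurent series in these $t_a$.

Let one such $t_a$ tend to zero while the other $t_b$ are fixed and positive. The point then approaches $F_{J'}$, where $J'=\{j_a,\ldots,j_m\}$, with a fixed transverse direction in $C_{J'}$. By~(\ref{generic}), every exponent of $t_a$ that occurs is at least $-\theta(m-a+1)$. Because $\prod_at_a^{m-a+1}=\prod_{j\in J}r_j$, the functions $u$, $\nabla_yu$, and $t_a\partial u/\partial t_a$ are $O(\prod_{j\in J}|r_j|^{-\theta})$ in a smaller polydisc. By compactness, this bound holds for all small complex $t_1\neq0$, all $t_2,\ldots,t_m\in(0,1]$, and all $y$ in the given compact set. This proves~(\ref{est2}). Multiplying $z$ by $\lambda$ changes only $t_1$, so (\ref{est1}) follows from the integral in~(\ref{laurent}).
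\end{proof}

\begin{lemma}\label{l_sym}
The space $\mathcal G=e^{-|x|^2/2}\mathcal M^\circ$ is contained in $L_2(C,V)$ and is invariant under $H$, and $H$ is symmetric on it.
\end{lemma}
\begin{proof}
The inclusion follows from Lemma~\ref{l_est} and homogeneity. The invariance follows from the identity
\begin{equation}\label{gauss}
(H+|x|^2)e^{-|x|^2/2}u=e^{-|x|^2/2}(H+2x\cdot\nabla+N)u.
\end{equation}
Given homogeneous $u,u'\in\mathcal M^\circ$, we set $\mathcal J=\langle u,\nabla u'\rangle-\langle\nabla u,u'\rangle$. Then $\operatorname{div}\mathcal J=\langle Hu,u'\rangle-\langle u,Hu'\rangle$. By a test function, we mean the restriction to $\overline C$ of a symmetric element of $C_0^\infty(\R^N)$. For a test function $\chi$, we have $\alpha_j\cdot\nabla\chi=O(r_j)$. By~(\ref{est2}), both terms in
\[
\Gamma(\chi)=\int_C(\chi\operatorname{div}\mathcal J+\nabla\chi\cdot\mathcal J)\,dx
\]
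are therefore integrable. It suffices to prove that $\Gamma=0$. Indeed, radial cutoffs and dominated convergence then give $\Gamma(e^{-|x|^2})=0$, which is the required symmetry.

We have $\Gamma(\chi)=0$ if $\chi$ is supported in $C$. Suppose the same holds whenever the support meets no face of codimension $m$ or higher. To pass from $m$ to $m+1$, we may use a partition of unity and assume that $\chi$ is supported in a small ball centered on a face $F_J$ with $|J|=m$. In this ball, we write $x=y+z$ as above. Let $\zeta_\varepsilon=\zeta(|z|/\varepsilon)$, where $\zeta$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. Because $\zeta_\varepsilon$ is $S_J$-invariant, $\chi\zeta_\varepsilon$ is a test function, and $\Gamma(\chi)=\Gamma(\chi\zeta_\varepsilon)$ by the induction hypothesis. The terms in which $\zeta_\varepsilon$ is not differentiated tend to zero with $\varepsilon$. Hence,
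\begin{equation}\label{flux}
\Gamma(\chi)=\lim_{\varepsilon\downarrow0}\sum_{\mu,\mu'}(\mu'-\mu)\int\chi(y+z)\frac{\zeta'(|z|/\varepsilon)}{\varepsilon|z|}\langle u_\mu(y,z),u'_{\mu'}(y,z)\rangle\,dy\,dz.
\end{equation}
By~(\ref{est1}), each integral is $O((\varepsilon/\varepsilon_0)^{\mu+\mu'}\varepsilon^{m-2})$ uniformly in $\mu,\mu'\geq-\theta m$. The group $S_J$ fixes no nonzero $z$, so $\chi(y+z)=\chi(y)+O(|z|^2)$. Replacing $\chi(y+z)$ with $\chi(y)$ therefore changes the sum by $O(\varepsilon^{m(1-2\theta)})$, which tends to zero. The same bound holds for the sum of all terms with $|\mu-\mu'|\geq2$. The terms with $\mu=\mu'$ are zero. The terms with $\mu-\mu'\notin\Z$ are also zero, because different eigenspaces of $Z_J$ are orthogonal.

There remain the terms with $|\mu-\mu'|=1$. Let $w_J$ be the longest element of $S_J$, so that $z\mapsto z^*=-w_Jz$ is an isometry of $C_J$. The continuation of $u(y+\lambda z)$ from $\lambda=1$ to $\lambda=e^{i\pi}$ ends at the point $w_J(y+z^*)$. It therefore equals $Tu(y+z^*)$ with a unitary operator $T$ independent of $u$. Hence, $e^{i\pi\mu}u_\mu(y,z)=Tu_\mu(y,z^*)$, and similarly for $u'$. For $|\mu-\mu'|=1$, the scalar product in~(\ref{flux}) is thus odd under $z\mapsto z^*$, and its integral against a function of $y$ and $|z|$ vanishes. We conclude that $\Gamma(\chi)=0$.
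\end{proof}

\section{Eigenfunction expansions for integrable boundary conditions}\label{s_eig}

We construct the commuting operators from the harmonic oscillator, following the scheme used in the scalar case in~\cite{DunklHankel}.

\begin{proof}[Proof of sufficiency in Theorem~$\ref{t_class}$]
We first show that $q\mathcal G$ is dense in $L_2(C,V)$ for every nonzero symmetric polynomial $q$. Let $\psi$ be orthogonal to $q\mathcal G$ and $u\in\mathcal M^\circ$. The symmetric extension of $e^{-|x|^2/2}\langle qu,\psi\rangle$ to $\R^N$ is integrable with the weight $e^{|x|}$. It is orthogonal to all symmetric polynomials and hence to all polynomials, so it vanishes almost everywhere. By Lemma~\ref{l_mod} and analyticity, there are finitely many $u$ whose values span $V$ at almost every point. Thus, $\psi=0$. Taking $q=1$ and $q=\sigma_m\pm i$, we see that $\mathcal G$ is dense and is a core for multiplication by each $\sigma_m$.

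Let $\mathcal N=(H+|x|^2)/2$. The operator $H$ lowers degrees by $2$ and is therefore locally nilpotent on $\mathcal M^\circ$. If $u\in\mathcal M^\circ$ is homogeneous of degree $\mu$, then (\ref{gauss}) shows that $e^{-|x|^2/2}e^{H/4}u$ is an eigenfunction of $\mathcal N$ with the eigenvalue $\mu+N/2$. These functions span $\mathcal G$. By Lemma~\ref{l_sym}, $\mathcal N$ is essentially self-adjoint on $\mathcal G$, and the unitary group $e^{it\mathcal N}$ preserves $\mathcal G$.

We consider the operators
\[
R(t)=\sum_j(x_j\cos t-iD_j\sin t)^m=\sum_{a=-m}^me^{iat}R_a
\]
on symmetric functions. By~(\ref{sl2}), $R'(t)=i[\mathcal N,R(t)]$, i.e., $[\mathcal N,R_a]=aR_a$. Each $R_a$ is therefore a polynomial in $\ad\mathcal N$ applied to $R(0)=\sigma_m$. It preserves $\mathcal G$ and shifts the eigenvalues of $\mathcal N$ by $a$. It follows that $e^{it\mathcal N}\sigma_me^{-it\mathcal N}=R(t)$ on $\mathcal G$. We set
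\[
\mathcal F=e^{-i\pi\mathcal N/2},\qquad \hat I_m=\mathcal F^{-1}\sigma_m\mathcal F.
\]
The operators $\hat I_m$ are self-adjoint, their spectral projections commute, and $\mathcal G$ is a core on which they act as $R(\pi/2)=I_m$.

If $\psi\in C_0^\infty(C,V)$, then $\int_C\langle\psi,I_mv\rangle=\int_C\langle I_m\psi,v\rangle$ for all $v\in\mathcal G$. Hence, $\hat I_m$ extends $I_m|_{C_0^\infty(C,V)}$. The elements of $\mathcal G$ have form~(\ref{wall}) and satisfy $\Lambda$. By~(\ref{green}), the same identity holds for $m=2$ and $\psi\in\mathcal D_\Lambda$. Thus, $\hat I_2$ extends $H|_{\mathcal D_\Lambda}$ and is an integrable realization.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t_eig}$]
We apply Proposition~\ref{p_wave} to the operators $\hat I_m$ just constructed. The isometry $\mathcal F\Omega_+$ commutes with multiplication by $\sigma_1,\ldots,\sigma_N$. These functions separate the points of $C$, so $\mathcal F\Omega_+$ commutes with multiplication by all bounded Borel functions. It is therefore multiplication by an $\End V$-valued function whose values are isometries. Because $\dim V<\infty$, these values are unitary, and hence so is $\Omega_+$.

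By~(\ref{kernel}) and~(\ref{Kpm}), the operator $U_\Lambda=\Omega_+^*$ has the required kernel, and $\Omega_-=U_\Lambda^{-1}T_{w_0}^{-1}$. The kernel determines $U_\Lambda$ on a dense set. The intertwining relation gives $\hat I_m=U_\Lambda^{-1}\sigma_mU_\Lambda$.

Let $\hat H$ be any integrable realization with the boundary conditions $\Lambda$. By~(\ref{Kpm}), its wave operator $\Omega_+$ has the same kernel and equals $U_\Lambda^{-1}$. Proposition~\ref{p_wave} then implies that $\hat H$ extends the self-adjoint operator $U_\Lambda^{-1}\sigma_2U_\Lambda$ and hence coincides with it.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
If $\dim V=1$, then condition~2 means that all the $T_j$ are equal. Hence, either all $P_j=0$ and $n(\Lambda)=1$, or all $P_j=1$ and $n(\Lambda)=N$. Statement~1 now follows from condition~3.

In statement~2, we may assume that $\kappa>0$. Then $\tau=1/(4\cos^2\pi k)>1/4$. Let $|k|=1/\ell$ with $\ell\geq4$. By~\cite{Jones}, for every $N$, there are nonzero orthogonal projections $P_1,\ldots,P_{N-1}$ in a finite-dimensional space such that $P_jP_{j\pm1}P_j=\tau P_j$ and $P_jP_l=P_lP_j$ for $|j-l|>1$. They satisfy~(\ref{hecke}), condition~3 holds, and $P_1P_2\neq P_2P_1$ because $0<\tau<1$.

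Conversely, suppose noncommuting projections satisfying condition~2 exist for every $N$. All pairs $(P_j,P_{j+1})$ are conjugate under the braid group, so $P_1P_2\neq P_2P_1$. Relation~(\ref{hecke}) gives $(P_1-P_2)^3=(1-\tau)(P_1-P_2)$, whence $\tau<1$ and $\|[P_1,P_2]\|=\sqrt{\tau(1-\tau)}$. Taking an ultraproduct over $N$, we obtain an infinite sequence of orthogonal projections in a Hilbert space that satisfy~(\ref{hecke}), commute for $|j-l|>1$, and have $P_1P_2\neq P_2P_1$. By Wenzl's theorem~\cite{Wenzl}, such a sequence with $\tau>1/4$ exists only if $\tau^{-1}=4\cos^2(\pi/\ell)$ for an integer $\ell\geq4$. This means that $|k|=1/\ell$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{l_jost} and~\ref{l_refl}}\label{appA}

\begin{proof}[Proof of Lemma~$\ref{l_jost}$]
Let $u\in\mathcal S_p$ be extended symmetrically. Because the coordinates of $p$ are distinct, the quotient of the polynomial algebra by the relations $\sigma_m=\sigma_m(p)$ is the algebra of functions on the orbit $S_Np$. Hence, there is a unique decomposition $u=\sum_w\psi_w$ such that $D_j\psi_w=i(wp)_j\psi_w$. The symmetry of $u$ gives $s_{jl}\psi_w=\psi_{s_{jl}w}$. On $C$, we thus obtain the system
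\begin{equation}\label{KZ}
\partial_j\psi_w=i(wp)_j\psi_w+k\sum_{l\neq j}\frac{\psi_{s_{jl}w}}{x_j-x_l}.
\end{equation}
Conversely, a solution of~(\ref{KZ}) extends to the other chambers by the same symmetry rule and yields an element of $\mathcal S_p$. The system is compatible because the $D_j$ commute (see also~\cite{Opdam}). Hence, $\dim\mathcal S_p=N!$, and the elements of $\mathcal S_p$ are continuable.

The vector $a$ with the components $a_w=e^{-i\,wp\cdot x}\psi_w$ satisfies $\partial_ja=(\partial_jE)a$, where the nonzero entries of the matrix $E(x)$ are
\[
E_{w,s_{jl}w}(x)=-k\int_{x_j-x_l}^\infty e^{-i((wp)_j-(wp)_l)s}\,\frac{ds}s,\quad j<l.
\]
Integration by parts shows that $E$, like $\nabla E$, is $O(1/d(x))$. We fix $\xi\in C$. On the ray $x+t\xi$, $t\geq0$, we have
\begin{equation}\label{ray}
\partial_t\bigl((1-E)a\bigr)=-E(\partial_tE)a=O\bigl((d(x)+t)^{-2}|a|\bigr).
\end{equation}
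For large $d(x)$, Gronwall's inequality shows that $a(x+t\xi)$ has a limit $c$ and that $a(x)-c=O(|a(x)|/d(x))$. The limit does not depend on $x$, because $\nabla E=O(1/t)$ on the segment joining $x+t\xi$ and $x'+t\xi$. The map $a\mapsto c$ is injective and hence bijective, and
\begin{equation}\label{ac}
a(x)=c+O(|c|/d(x)).
\end{equation}
Integration over a bounded part of the ray extends this estimate to all $x$ with $d(x)\geq1$. We let $\Phi_w(p)$ be the solution for which $c$ is the $w$th coordinate vector. All the estimates are locally uniform in $p$, which gives continuity in $p$. Uniqueness holds because a nontrivial linear combination of plane waves does not tend to zero as $d(x)\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{l_refl}$]
The vector $wp-w'p$ is parallel to $\alpha_j$ only if $w'\in\{w,s_jw\}$. We can therefore choose $\xi\in F_j$ such that the numbers $wp\cdot\xi$ are different for different pairs $\{w,s_jw\}$. On the ray $t\xi+r\alpha_j$, the entries of $E$ corresponding to $s_j$ are constant and can be omitted. The other entries and their derivatives are $O(1/t)$, also for bounded complex $r$. As in~(\ref{ray}), the limits
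\[
\psi_w^\infty(r)=\lim_{t\to\infty}e^{-it\,wp\cdot\xi}\psi_w(t\xi+r\alpha_j)
\]
exist locally uniformly on the universal cover of $\C\setminus\{0\}$. By~(\ref{KZ}), they satisfy
\[
\partial_r\psi_w^\infty=iq\psi_w^\infty+\frac kr\psi^\infty_{s_jw},\qquad q=\alpha_j\cdot wp.
\]
If $s_jw$ is longer than $w$, then $q>0$. The function $v_w=\psi_w^\infty+\psi_{s_jw}^\infty$ solves $hv_w=q^2v_w$, and (\ref{ac}) gives
\[
v_w(r)=c_we^{iqr}+c_{s_jw}e^{-iqr}+O(1/r),\quad r\to+\infty.
\]
As $t\to\infty$, we have $u(t\xi+r\alpha_j)=\sum e^{it\,wp\cdot\xi}v_w(r)+o(1)$, where the sum is over the pairs $\{w,s_jw\}$. Because the frequencies are distinct, the relation $b_ju=e^{i\pi\nu}u$ implies that $v_w(e^{i\pi}r)=e^{i\pi\nu}v_w(r)$. Hence, $v_w$ is a multiple of $\sqrt r\,J_{\nu-1/2}(qr)$, where $J_{\nu-1/2}$ is the Bessel function. For large $r$, it therefore behaves like a multiple of $\cos(qr-\pi\nu/2)$, and $c_{s_jw}=e^{i\pi\nu}c_w$.
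\end{proof}

\end{document}
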